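\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bu}{\bullet}
\newcommand{\rd}{\mathrm d}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\hotimes}{\,\widehat{\otimes}\,}
\newcommand{\cloc}{\mathrm C_{\mathrm{loc}}}
\newcommand{\hloc}{\mathrm H_{\mathrm{loc}}}
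\newcommand{\ham}{\mathrm{ham}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\td}{\mathrm{td}}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\title{The Anomaly of Holomorphic Poisson BF Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quantization of the Poisson BF theory of Elliott and Williams on the product of an arbitrary holomorphic Poisson manifold $X$ and an arbitrary smooth manifold $M$. We prove that the only obstruction is the Euler number of $M$ times a Todd class in the local cohomology of the Poisson algebra of $X$. This class vanishes for all symplectic manifolds, for all unimodular Poisson manifolds of even dimension, and for all Poisson surfaces. It is non-zero for every non-zero Poisson structure in odd dimension, and for every degenerate log symplectic structure in dimension at least four.
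\end{abstract}

\maketitle

\section{Introduction}

Elliott and Williams \cite{EW} attach a classical field theory, \emph{Poisson BF theory}, to a holomorphic Poisson manifold $(X,\Pi)$ and a smooth manifold $M$. They quantize it on a family of flat spacetimes. In this paper we identify the obstruction to quantization on every product $X\times M$. The answer has three features.
\begin{enumerate}
\item The manifold $M$ enters only through its Euler number. If $M$ carries a nowhere vanishing vector field, then the theory can be quantized for every $(X,\Pi)$ (Section \ref{sec:quant}).
\item If $X$ is holomorphic symplectic, or is any Poisson surface, then the theory can be quantized for every $M$ (Section \ref{sec:vanish}).
\item Anomalies do occur, and they can survive the presence of arbitrarily many topological directions. For instance, the theory has no quantization on $X\times S^{2k}$ if $\dim_\CC X$ is odd and $\Pi\neq0$ (Section \ref{sec:nonvanish}).
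\end{enumerate}

\subsection{Quantization on Flat Space}

The main theorem of \cite{EW} gives a translation invariant quantization on $\CC^{2n}\times\RR^m$, with the standard symplectic structure, when $m$ is even or $m=1,3,5$. The restriction on $m$ has since been removed. Gwilliam, Rabinovich and Williams \cite{GRW} proved that topological-holomorphic theories on $\CC^d\times\RR^m$ have no one-loop anomaly when $m\geq1$, and Wang and Williams \cite{WW} extended this to all loop orders when $m\geq2$.

When $m=0$, the one-loop anomaly of a holomorphic theory on $\CC^d$ is the weight of a wheel with $d+1$ vertices \cite{Wil20}. For the action of holomorphic vector fields it is described by the Riemann--Roch theorem; see \cite{Wil24a}, and the local Grothendieck--Riemann--Roch theorem of Gui and Williams \cite{GW}. Bittleston, Sharma and Skinner \cite{BSS} found such an anomaly for Poisson BF theory on twistor space, where $d=3$. They expected odd dimensions in general to differ from the symplectic case.

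\subsection{Flat vs.\ Curved Spacetimes}

Two further problems arise for general $(X,\Pi)$ and $M$. First, an anomaly which is trivial in every chart need not be trivial. The B-twisted sigma model on a closed surface is an example: its obstruction, computed by Li and Li \cite{LL}, is proportional to the Euler characteristic. So the vanishing theorems above do not settle the question on a curved manifold. For purely holomorphic theories on closed real-analytic K\"ahler manifolds, Wang and Yan \cite{WY} have proved that Feynman integrals converge and have expressed their anomalies as boundary integrals. We will need the cohomology class of the anomaly, and we will not assume that $X$ is compact or K\"ahler.

Second, a non-trivial cocycle for the Lie algebra of vector fields may become trivial when it is pulled back to Hamiltonian functions. Even in a chart, one has to decide whether this happens.

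\subsection{Goals of this Paper}

For a connected manifold $M$ without boundary, put
\[
e(M)=\begin{cases}\chi(M)&\text{if $M$ is compact,}\\0&\text{otherwise.}\end{cases}
\]
In particular $e(\mathrm{pt})=1$. In Section \ref{sec:classical} we define a local cohomology class $\td(\Pi)$, which is given in coordinates by the Todd polynomial of degree $d+1$. We call $\Pi$ \emph{unimodular} if $X$ has a holomorphic volume form preserved by all local Hamiltonian vector fields. When $d$ is even, the \emph{Pfaffian} of $\Pi$ is the anticanonical section $\Pi^{d/2}$.

\begin{theorem}[See Theorems \ref{thm:main} and \ref{thm:todd}]
Let $(X,\Pi)$ be a connected holomorphic Poisson manifold of dimension $d\geq1$, and let $M$ be a connected smooth manifold. Poisson BF theory on $X\times M$ admits a quantization if and only if
\[
e(M)\cdot\td(\Pi)=0 .
\]
The class $\td(\Pi)$ has the following properties.
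\begin{itemize}
\item[(a)] If $d$ is odd, then $\td(\Pi)=0$ if and only if $\Pi=0$.
\item[(b)] If $d$ is even and $\Pi$ is unimodular, or if $d=2$, then $\td(\Pi)=0$.
\item[(c)] If $d\geq4$ is even and the Pfaffian has a simple zero, then $\td(\Pi)\neq0$.
\end{itemize}
\end{theorem}

The theorem of \cite{EW}, with its translation invariance, is a special case (Corollary \ref{cor:flat}).

The proof describes the anomaly through regularized traces of pseudodifferential operators. This point of view on anomalies is well established; see for instance \cite{CDP}. Its advantage here is that we may use propagators which come from no metric. We choose one whose kernel is supported in a narrow cone, so that a short loop cannot close. Kernels of this kind are familiar from the theory of Bogovski\u{\i} and conic operators \cite{CM,IMOT}, and we patch them in the way that de Rham patches regularizing operators \cite{dR}.

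\begin{remark}
We do not claim the appearance of the Todd polynomial on $\CC^d$ as new. We prove it in Proposition \ref{prop:flat} because we need it in our regularization. The new statements are the dependence on $M$ and the evaluation of the class on Poisson manifolds. Statements (a)--(c) decide the quantization problem in odd dimensions, in dimension two, and for unimodular and log symplectic structures. For the remaining Poisson structures in even dimension $d\geq4$ the criterion holds, but we do not evaluate $\td(\Pi)$. We do not address uniqueness of the quantization.
\end{remark}

\section{The Classical Theory and its Local Cohomology}\label{sec:classical}

Let $X$ be a complex manifold of dimension $d\geq1$, let $M$ be a smooth manifold of dimension $m\geq0$, and put $Y=X\times M$. We consider the complexes
\[
\cA_Y=\Omega^{0,\bu}(X)\hotimes\Omega^\bu(M),\qquad
\cT_Y=\Omega^{0,\bu}(X,T_X)\hotimes\Omega^\bu(M),
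\]
with differential $Q=\dbar+\rd_M$. The bracket of holomorphic vector fields makes $\cT_Y$ a local dg Lie algebra, which acts on $\cA_Y$. A holomorphic Poisson structure $\Pi$ makes $\cA_Y$ itself a local dg Lie algebra, which we call $\cL_Y$. Its adjoint action factors through the map
\[
\ham\colon\cL_Y\to\cT_Y,\qquad f\mapsto\xi_f=\{f,-\}.
\]
We write $\cV^!$ for the dual of a complex of vector bundles $\cV$, twisted by densities.

\begin{definition}[\cite{EW}]
\emph{Poisson BF theory} on $Y$ is the classical BV theory with fields $(A,B)\in\cL_Y[1]\oplus\cL_Y^![-2]$ and action
\[
S(A,B)=\int_YB\wedge\Big(QA+\frac12[A,A]\Big).
\]
\end{definition}

\subsection{Local Cochains}

For a local dg Lie algebra $\cG$, let $\cloc^\bu(\cG)$ be the complex of local functionals on $\cG[1]$ modulo constants, and let $\hloc^\bu(\cG)$ be its cohomology. We regard a cochain as a formal power series in a compactly supported element $\alpha$ of $\cG$ of total degree one, with coefficients in an auxiliary graded commutative algebra. The differential is the odd derivation with
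\[
\delta\alpha=Q\alpha+\tfrac12[\alpha,\alpha].
\]
The degree of a term in $\alpha$ is its \emph{arity}. We have $\delta=\delta_1+\delta_2$, where $\delta_1$ preserves arity and $\delta_2$ raises it by one. The arity filtration is complete. Hence an arity-preserving cochain map is a quasi-isomorphism as soon as it is one for $\delta_1$.

Integration by parts puts an $r$-linear local functional uniquely in the form
\begin{equation}\label{eq:normal}
\int\langle D(\alpha_1,\ldots,\alpha_{r-1}),\alpha_r\rangle,
\end{equation}
where $D$ is a $\cG^!$-valued polydifferential operator of locally finite order. So in each degree, local cochains form a direct summand of a sheaf of $C^\infty$-modules. In particular they can be cut off, and they have no higher sheaf cohomology.

A \emph{holomorphic cochain} of arity $r$ is a holomorphic polydifferential operator $\cO_X^{\otimes r}\to\Omega^d_X$, taken modulo total derivatives, whose class is alternating. Extended to Dolbeault forms, it gives an element of $\cloc^{r-d}(\cL_X)$. On such elements $\delta_1$ vanishes, and $\delta_2$ is, up to sign, the Chevalley--Eilenberg differential of the Poisson bracket.

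Let $\cG$ be $\cL$ or $\cT$. If the support of a local cochain $c$ of $\cG_Y$ is proper over $X$, we may evaluate $c$ on fields pulled back from $X$. The result is a local cochain $\pi_*c$ of $\cG_X$, and $\pi_*$ commutes with $\delta$.

\begin{lemma}\label{lem:poincare}
\begin{itemize}
\item[(a)] Let $C\subset\RR^m$ be a closed cube. Then $\pi_*$ is a quasi-isomorphism from the complex of local cochains of $\cL_{X\times\RR^m}$ supported in $X\times C$ to $\cloc^\bu(\cL_X)$.
\item[(b)] On germs at a point of $X$, the $\delta_1$-cohomology of $\cloc^\bu(\cL_X)$ in arity $r$ is the space of holomorphic cochains, placed in degree $r-d$.
\end{itemize}
\end{lemma}

\begin{proof}
We may work with $\delta_1$ in a fixed arity, and take invariants of the symmetric group at the end. We use the normal form \eqref{eq:normal}.

For (a), $\delta_1$ is the total differential of a bounded double complex, so it is enough to treat the part induced by $\rd_M$. Regard $D$ as a differential form on $\RR^m$ supported in $C$, with values in functionals of $r-1$ jets, and filter by its form degree. The differential on the associated graded is dual to the formal de Rham differential on the jets. By the formal Poincar\'e lemma, restricting $D$ to jets of fields pulled back from $X$ is a quasi-isomorphism. What remains is the complex of forms supported in $C$, with parameters. Integration over $\RR^m$ is a quasi-isomorphism on this complex, and the composite of the two maps is $\pi_*$.

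For (b), the same filtration shows that restricting $D$ to holomorphic jets is a quasi-isomorphism. What remains is the Dolbeault resolution of the sheaf of holomorphic polydifferential operators $\cO_X^{\otimes(r-1)}\to\Omega^d_X$. Now apply the Dolbeault lemma.
\end{proof}

\subsection{The Todd Class}

Let $\Td_{d+1}$ be the symmetric multilinear form on $\mathfrak{gl}_d$ which polarizes the degree $d+1$ part of $\det\big(\Lambda/(1-e^{-\Lambda})\big)$. In holomorphic coordinates, write $J\mu$ for the Jacobian matrix $(\partial_j\mu^i)$ of $\mu\in\cT_X$, and put
\begin{equation}\label{eq:theta}
\theta(\mu)=\int\Td_{d+1}(J\mu,\partial J\mu,\ldots,\partial J\mu).
\end{equation}
This is a local cochain of degree one. To globalize it we use the following result.

\begin{theorem}[{\cite{Wil24b}, \cite[Section 2.2]{Fuks}}]\label{thm:GF}
Let $U\subset\CC^d$ be a polydisk, and let $\mathfrak w_d$ be the Lie algebra of formal vector fields. Then $\hloc^k(\cT_U)\cong\mathrm H^{2d+k}_{\mathrm{red}}(\mathfrak w_d)$, and this group vanishes for $k\leq0$.
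\end{theorem}

\begin{corollary}\label{cor:local}
A class in $\hloc^1(\cT_X)$ which vanishes near every point of $X$ is zero.
\end{corollary}

\begin{proof}
Let $Z^k$ be the sheaf of local $k$-cocycles. The obstruction to gluing local primitives lies in $\mathrm H^1(X,Z^0)$. By Theorem \ref{thm:GF} and the acyclicity of the sheaves of cochains, this group is isomorphic to $\mathrm H^{1+j}(X,Z^{-j})$ for every $j\geq0$. The latter vanishes for $j\geq2d$.
\end{proof}

\begin{definition}
Let $\td_X\in\hloc^1(\cT_X)$ be the class which restricts to $[\theta]$ on every coordinate polydisk. The \emph{Todd class} of $\Pi$ is $\td(\Pi)=\ham^*\td_X\in\hloc^1(\cL_X)$.
\end{definition}

The class $\td_X$ is unique by Corollary \ref{cor:local}. Its existence is part of Proposition \ref{prop:flat}.

\section{Quantization and the One-Loop Anomaly}\label{sec:quant}

\subsection{Background on Regularized Traces}

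Our pseudodifferential operators act on a graded vector bundle over $Y$. They are classical and properly supported, and have integer order unless they belong to a holomorphic family. Commutators are graded. We need one standard analytic fact.

\begin{theorem}[\cite{Gui,KV,PS}]
Let $T(s)$ be a holomorphic family of classical pseudodifferential operators of order $k-s$, with $k\in\ZZ$. The restriction of its kernel to the diagonal, defined for $\operatorname{Re}s\gg0$, continues to a meromorphic family of smooth sections with at most simple poles. The supertrace of the residue at $s=0$ is the Wodzicki density of $T(0)$. In coordinates, this is a universal constant times the integral over the unit cosphere of the supertrace of the term of degree $-\dim Y$ in the symbol.
\end{theorem}

We write $\res$ for the integral of the Wodzicki density. A \emph{regulator} is a holomorphic family $R(s)$ of order $-s$ and cohomological degree zero, supported in a fixed proper neighborhood of the diagonal, with $R(0)=1$. Regulators exist by a partition of unity. If $T$ has compactly supported kernel, let $\Str_R(T)$ be the constant term of $\Str(TR(s))$ at $s=0$. It is the integral of a smooth density, which agrees with the usual supertrace density wherever $T$ is smoothing.

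For $\operatorname{Re}s\gg0$ we have $\Str([T,T']R(s))=\Str(T[T',R(s)])$. The family $[T',R(s)]$ vanishes at $s=0$, as does the difference of two regulators. The theorem therefore gives
\begin{equation}\label{eq:defect}
\Str_R[T,T']=\res\Big(T\lim_{s\to0}\frac{[T',R(s)]}{s}\Big),\qquad
\Str_RT-\Str_{R'}T=\res\Big(T\lim_{s\to0}\frac{R(s)-R'(s)}{s}\Big).
\end{equation}

\subsection{The Anomaly of a Module}

Let $\cG$ be a local dg Lie algebra. Let $(\cV,Q)$ be a complex of vector bundles on which $\cG$ acts by bidifferential operators. We write $a$ for the odd operator by which $\alpha$ acts, so that $\delta a=[Q,a]+a^2$.

A \emph{word} is a product of copies of $a$ and of fixed pseudodifferential operators. Each term of the symbol of a word depends polydifferentially on $\alpha$. So when $T$ and $T'$ are words and $a$ occurs at least once, \emph{the expressions \eqref{eq:defect} are local functionals}.

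\begin{definition}
A \emph{propagator} for $\cV$ is a pseudodifferential operator $P$ of cohomological degree $-1$ such that $K=1-[Q,P]$ is smoothing. Given $P$ and a regulator $R$, put $u=Pa$ and $b=a(1+u)^{-1}$, and define formal power series in $\alpha$ by
\[
W=\Str_R\log(1+u),\qquad\tau=\Str(Kb),\qquad\Theta(\cG,\cV)=\tau-\delta W .
\]
\end{definition}

\begin{prop}\label{prop:theta}
The series $\Theta=\Theta(\cG,\cV)$ is a local cocycle of degree one, namely
\begin{equation}\label{eq:Theta}
\Theta=\Str_R(a)-\Str_R[Q,\log(1+u)]+\sum_{r\geq1}\frac{(-1)^r}{r(r+1)}\sum_{i=1}^r\Str_R[au^{r-i},u^i].
\end{equation}
Its class is independent of $P$ and $R$. It is compatible with restriction to open subsets and with pullback along maps of local dg Lie algebras.
\end{prop}

\begin{proof}
The odd derivation $\nabla=\delta-[Q,-]$ satisfies $\nabla a=a^2$, $\nabla P=K-1$ and $\nabla K=0$. Hence
\begin{equation}\label{eq:nabla}
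\nabla u=Ka-(1+u)a,\qquad\nabla b=bKb .
\end{equation}
It follows that $\delta\tau=\Str(KbKb)=\frac12\Str[Kb,Kb]=0$, so $\Theta$ is closed.

The derivative of $\log(1+u)$ in the direction $v$ is
\[
L(v)=\sum_{r\geq0}\frac{(-1)^r}{r+1}\sum_{i=0}^ru^ivu^{r-i}.
\]
It differs from $v(1+u)^{-1}$ by commutators. In particular $\Str L(Ka)=\tau$, and \eqref{eq:nabla} gives
\[
\Theta=\Str_RL(a+ua)-\Str_R[Q,\log(1+u)].
\]
Collecting the terms of each arity gives \eqref{eq:Theta}. The first term of \eqref{eq:Theta} is local because $a$ is a differential operator, and the others are local by \eqref{eq:defect}. They depend only on the symbol of $P$ and on the germ of $R(s)$ along the diagonal. On an open subset we can cut off the kernels of $P$ and $R$ without changing these data. This proves compatibility with restriction, and compatibility with pullback is clear.

Changing $R$ changes $W$ by a local functional, by \eqref{eq:defect}. To change $P$, consider the segment $P_t$ between two propagators, and denote $t$-derivatives by dots. Everything is polynomial in $t$ in each arity. We have $\dot b=-b\dot Pb$, and $\dot W=\Str_R(\dot Pb)$ modulo local functionals. Since $\nabla(\dot Pb)=\dot Kb-\dot PbKb$, we get
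\[
\delta\Str_R(\dot Pb)=\Str_R[Q,\dot Pb]+\dot\tau .
\]
So $\dot\Theta$ is cohomologous to $-\Str_R[Q,\dot Pb]$. Put $N=P_0\dot P$. Modulo smoothing operators we have $[Q,N]\equiv\dot P$ and $\nabla b\equiv0$, hence $\dot Pb\equiv[Q,Nb]-\delta(Nb)$. Therefore
\[
\Str_R[Q,\dot Pb]=\delta\Str_R[Q,Nb].
\]
The functional $\Str_R[Q,Nb]$ is local. Integrating over $t$ completes the proof.
\end{proof}

We now relate $\Theta$ to quantization, in the sense of \cite[Definition 7.2.9.1]{CG}, which is the notion used in \cite{EW}. Choose a Hermitian metric on $X$ and a Riemannian metric on $M$, and take $Q^*=2\dbar^*+\rd_M^*$ as the gauge fixing operator. Each parametrix of $[Q,Q^*]$ gives a propagator $P$. A \emph{quantization} is a family of interactions $I[P]=\sum_j\hbar^jI_j[P]$, with proper support, smooth first derivative and the given classical limit, subject to three conditions.
\begin{enumerate}
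\item The family satisfies the renormalization group equation.
\item The support of each Taylor coefficient shrinks to the small diagonal as the support of the parametrix shrinks to the diagonal.
\item The quantum master equation $QI[P]+\frac12\{I[P],I[P]\}_P+\hbar\triangle_PI[P]=0$ holds.
\end{enumerate}
Modulo $\hbar^2$, the families satisfying (1) and (2) form a torsor for the local functionals of degree zero \cite[Chapter 2]{Cos}, \cite[Chapter 7]{CG}. It is enough to consider parametrices which pair $A$ with $B$, since (1) then determines the interactions for the others.

\begin{prop}\label{prop:QME}
Poisson BF theory on $Y$ admits a quantization if and only if $[\Theta(\cL_Y,\cA_Y)]=0$ in $\hloc^1(\cL_Y)$. In that case it admits one of the form $I_0+\hbar I_1$.
\end{prop}

\begin{proof}
Make the formal change of variables $A=\alpha+\frac12P[\alpha,\alpha]$, and put $a=[\alpha,-]$. Solving for $\alpha$ by iteration produces the sum over trees, so
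\[
I_0[P]=\frac12\int B\wedge[\alpha,\alpha].
\]
From $PQ=1-K-QP$ we get $\delta A=QA+\frac12K[\alpha,\alpha]$. So $Q+\{I_0[P],-\}_P$ acts on functions of $A$ as $\delta$. The derivative of $\frac12[\alpha,\alpha]$ with respect to $A$ is $b$. Hence $\triangle_PI_0[P]=-\tau$, where the sign comes from the shift in $\cL_Y[1]$. For a term $I_1$ which is independent of $B$ and written in the variable $\alpha$, conditions (1) and (3) at order $\hbar$ thus read
\[
\dot I_1=\Str(\dot Pb),\qquad\delta I_1=\tau .
\]
Here the dot is the derivative along a path of parametrices, so $\dot P$ is smoothing.

The series $W$ solves the first equation. A term $\Str_R(Pa_1\cdots Pa_r)$ vanishes unless the supports of consecutive inputs are joined by the support of $P$. So $W$ has proper support and satisfies (2). Modulo local functionals, any one input can be moved to the front of the word, where it is integrated against a smooth section depending continuously on the other inputs. So $W$ has smooth first derivative.

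If $\Theta=\delta c$ with $c$ local, then $I_1=W+c$ solves both equations. There are no further conditions. Indeed, each vertex has at most one $B$-leg and each edge uses one, so the renormalization group flow produces no higher powers of $\hbar$. Also $\triangle_PI_1=\{I_1,I_1\}_P=0$.

Conversely, in any quantization $I_1$ differs from $W$ by the tree-level flow of a local functional of $A$ and $B$. The master equation then makes $\Theta$ a coboundary among local functionals of $A$ and $B$. The differential $\{S,-\}$ preserves the polynomial degree in $B$, so $\Theta$ is a coboundary in $\cloc^\bu(\cL_Y)$.
\end{proof}

\subsection{Quantization on a Product}

Here is the main result of the section.

\begin{theorem}\label{thm:main}
Let $(X,\Pi)$ be a holomorphic Poisson manifold and let $M$ be connected. Poisson BF theory on $X\times M$ admits a quantization if and only if $e(M)\cdot\td(\Pi)=0$. In that case it admits a one-loop exact quantization.
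\end{theorem}

Write $\Theta_Y=\Theta(\cT_Y,\cA_Y)$. By Proposition \ref{prop:QME}, we must decide when $\ham^*[\Theta_Y]$ vanishes. We proceed in four steps.
\begin{enumerate}
\item We show that $[\Theta_Y]=0$ when $M$ has a nowhere vanishing one-form (Proposition \ref{prop:cone}).
\item We identify $[\Theta_X]$ with a non-zero multiple of $\td_X$ (Proposition \ref{prop:flat}).
\item For compact $M$ we show that $\pi_*[\Theta_Y]=\chi(M)[\Theta_X]$ (Lemma \ref{lem:euler}).
\item By the first step, the anomaly can be concentrated over a small cube in $M$. There $\pi_*$ loses no information, by Lemma \ref{lem:poincare}.
\end{enumerate}

The first step rests on the following model.

\begin{lemma}\label{lem:model}
Let $0\neq v\in\RR^m$, and let $\Gamma\subset\CC^d\times\RR^m$ be a closed cone with $(0,v)$ in its interior. There is a convolution operator $h$ on $\cA_{\CC^d\times\RR^m}$ with $[Q,h]=1$, whose kernel is supported in $\Gamma$, smooth away from the origin, and homogeneous of degree $1-2d-m$.
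\end{lemma}

\begin{proof}
Use coordinates $(z,y)$. Choose a function $\phi$ which is smooth away from $0$, homogeneous of degree $-2d-m$, supported in $\Gamma$, invariant under $z\mapsto e^{i\vartheta}z$, and of integral one over the unit sphere. Let $h$ be convolution with
\[
\phi\cdot\Big(2\sum_i\bar z_i\,\iota_{\partial/\partial\bar z_i}+\sum_jy_j\,\iota_{\partial/\partial y_j}\Big).
\]
Then $[Q,h]$ is convolution with $2\sum_i\partial_{\bar z_i}(\bar z_i\phi)+\sum_j\partial_{y_j}(y_j\phi)$. On circle invariant functions, the vector field $2\sum\bar z_i\partial_{\bar z_i}+\sum y_j\partial_{y_j}$ agrees with the Euler field. So this distribution vanishes away from the origin, and by homogeneity it is a multiple of the delta function. Testing against a radial function shows that the multiple is one.
\end{proof}

After its kernel is cut off near the diagonal, $h$ is a classical pseudodifferential operator of order $-1$.

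\begin{prop}\label{prop:cone}
If $M$ has a nowhere vanishing real one-form $\eta$, then $[\Theta_Y]=0$.
\end{prop}

\begin{proof}
Choose a locally finite cover of $Y$ by relatively compact product charts $U_1,U_2,\ldots$, with cones $\Gamma_i$ as in Lemma \ref{lem:model}, such that $\eta$ is positive on $\Gamma_i\setminus0$ at every point of $U_i$. Choose $\rho_i\in C^\infty_c(U_i)$ such that the interiors of the sets $\{\rho_i=1\}$ cover $Y$. Fix a complete metric on $Y$ and a number $\varepsilon>0$.

Let $h_i$ be the operator with kernel $\rho_i(x)\psi_i(x-x')h(x-x')$ in the chart $U_i$. Here $h$ is the kernel of Lemma \ref{lem:model} for $\Gamma_i$. The cutoff $\psi_i$ equals one near $0$, and its support is so small that the kernel is compactly supported in $U_i\times U_i$ and joins only points at distance at most $2^{-i}\varepsilon$. The operator $E_i=1-[Q,h_i]$ has order zero, commutes with $Q$, and is smoothing on the interior of $\{\rho_i=1\}$. Put
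\[
P=\sum_{i\geq1}E_1\cdots E_{i-1}h_i,\qquad\text{so that}\qquad K=1-[Q,P]=E_1E_2E_3\cdots .
\]
The sum and the product are locally finite, and they move supports by at most $\varepsilon$. Near any point one factor of $K$ is smoothing, so $P$ is a propagator. Its symbol does not depend on the cutoffs $\psi_i$. For a fixed regulator, neither does $\Theta_Y$.

Fix $x_0\in Y$ and $r\geq1$, and choose a real function $t$ with $\rd t=\eta$ at $x_0$. On a small neighborhood $U'$ of $x_0$ we have $\rd t\neq0$, and for any cutoffs the kernel of each $h_i$ on $U'\times U'$ is supported in
\[
Z=\{(x,x'):t(x)\geq t(x')\}.
\]
This relation is transitive. Let $U$ be a relatively compact neighborhood of $x_0$ in $U'$, and take inputs supported in $U$. If $\varepsilon$ is small, every word occurring in $W$ or $\tau$ in arity at most $r$ then has kernel supported in $Z$. Since the diagonal lies in the closure of the complement of $Z$, \emph{such a kernel vanishes at every point of the diagonal near which it is smooth}. This has three consequences on $U$, in arities at most $r$.

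First, $\tau=0$, because $Kb$ is smoothing. Second, $W$ is local. Indeed, if one of $a_1,\ldots,a_k$ vanishes near $x$, then $Pa_1\cdots Pa_k$ is smoothing near $x$, so the density of its regularized supertrace vanishes there. This density is continuous and multilinear in the inputs, so it is polydifferential by Peetre's theorem. Third, $W$ does not depend on the cutoffs once $\varepsilon$ is small, since two choices change $Pa_1\cdots Pa_k$ by a smoothing operator supported in $Z$.

As $x_0$ and $r$ vary, these local functionals therefore glue to an element $W_0\in\cloc^0(\cT_Y)$, and $\Theta_Y=-\delta W_0$.
\end{proof}

\subsection{The Anomaly as a Todd Cocycle}

We now take $M$ to be a point. The last step of the following proof is the calculation by which Feigin, Felder and Shoikhet \cite{FFS} obtain the $\widehat A$-genus from configurations on a circle.

\begin{prop}\label{prop:flat}
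There are a constant $\kappa_d\neq0$ and translation invariant choices of $P$ and $R$ on $\CC^d$ for which $\Theta_{\CC^d}=\kappa_d\,\theta$. Consequently $\td_X$ exists for every $X$, and $[\Theta_X]=\kappa_d\,\td_X$.
\end{prop}

\begin{proof}
The second statement follows from the first by Proposition \ref{prop:theta}. Throughout the proof we drop non-zero constants depending only on $d$ and the arity.

For $\ell\in\CC^d$ put $e_\ell=\exp(\ell\cdot z-\bar\ell\cdot\bar z)$. On $e_\ell$ the operator $Q$ acts as $-\sum\bar\ell_j\,\rd\bar z_j$. Let $\iota_\ell$ be the contraction with $\iota_\ell\,\rd\bar z_j=\ell_j$. Take $P$ and $R(s)$ to be the Fourier multipliers $-\iota_\ell/|\ell|^2$ and $(1+|\ell|^2)^{-s/2}$, with their kernels cut off near the diagonal.

The supertrace of $\rd\bar z_I\,\iota_{I'}$ on the exterior algebra vanishes unless $I=I'=\{1,\ldots,d\}$. So the terms of \eqref{eq:Theta} with fewer than $d$ propagators vanish. The term involving $Q$ vanishes because $Q$ commutes with $R(s)$. We are left with the terms $r\geq d$ of the last sum.

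These are translation invariant local functionals, so they are determined by their densities on plane waves $\mu_j=e_{\lambda_j}\alpha_j\xi_j$, for $0\leq j\leq r$, with $\sum\lambda_j=0$. Here $\xi_j$ is a constant vector field and $\alpha_j$ is a constant form of total degree one. We may take the $\lambda_j$ otherwise generic. Put $c_j=\lambda_j+\cdots+\lambda_r$, so that $c_0=c_{r+1}=0$. The supertrace of the symbol of $a_0Pa_1\cdots Pa_r$ is, up to a rapidly decreasing error at infinity,
\[
F(\ell)=\frac{\sigma(\ell)\,\str(\alpha_0\,\iota_{\ell+c_1}\alpha_1\cdots\iota_{\ell+c_r}\alpha_r)}{|\ell+c_1|^2\cdots|\ell+c_r|^2},
\qquad\sigma(\ell)=\prod_{j=0}^r\langle\xi_j,\ell+c_{j+1}\rangle .
\]
By \eqref{eq:defect}, the commutator in \eqref{eq:Theta} with $i=r+1-j$ is the integral over the unit sphere of the term of degree $-2d$ in the expansion at infinity of
\begin{equation}\label{eq:log}
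F(\ell)\,\log\frac{1+|\ell+c_j|^2}{1+|\ell|^2}.
\end{equation}
Only terms of bidegree $(-d,-d)$ in $(\ell,\bar\ell)$ have non-zero integral. The numerator of $F$ is holomorphic, so every term of \eqref{eq:log} has degree at most $-r$ in $\bar\ell$. Hence only $r=d$ contributes.

Let $r=d$. The supertrace in $F$ is then $\det(\ell+c_1,\ldots,\ell+c_d)$ times the top component of $\alpha_0\cdots\alpha_d$. We suppress the latter factor for the moment. The function $F$ is locally integrable, and the sphere integral above is the value at $s=0$ of $\Phi_s(0)-\Phi_s(c_j)$, where
\[
\Phi_s(c)=\int_{\CC^d}F(\ell)\,(1+|\ell+c|^2)^{-s}\,\rd\ell .
\]
For $\operatorname{Re}s\gg0$ we introduce Feynman parameters $t=(t_0,\ldots,t_d)$ in the simplex $\Delta^d$:
\[
\frac{1}{(1+|\ell+c|^2)^{s}\prod_{j=1}^d|\ell+c_j|^2}
=\frac{\Gamma(d+s)}{\Gamma(s)}\int_{\Delta^d}\frac{t_0^{s-1}\,\rd t}{(|\ell+c(t)|^2+m(t))^{d+s}} .
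\]
Here $c(t)=t_0c+\sum_{j\geq1}t_jc_j$, and $m(t)\geq t_0$ is a bounded function. By the mean value property, in the $\ell$-integral we may replace the holomorphic numerator of $F$ by its value at $\ell=-c(t)$. The function $x\mapsto\det(c_1-x,\ldots,c_d-x)$ is affine and vanishes at $c_1,\ldots,c_d$. So its value at $c(t)$ is $t_0$ times its value at $c$. We obtain
\[
\Phi_s(c)=\pi^d\det(c_1-c,\ldots,c_d-c)\int_{\Delta^d}\Big(\frac{t_0}{m(t)}\Big)^s\sigma(-c(t))\,\rd t .
\]
This is regular at $s=0$, and it vanishes if $c=c_j$ with $j\geq1$. So $\Theta_{\CC^d}$ is the symmetrization of
\begin{equation}\label{eq:amp}
\alpha_0\cdots\alpha_d\,\det(\lambda_1,\ldots,\lambda_d)\int_{\Delta^d}\sigma\Big(-\sum_jt_jc_j\Big)\rd t .
\end{equation}
The first two factors are each alternating in the indices $0,\ldots,d$. It remains to symmetrize the integral.

Put $s_k=t_0+\cdots+t_k$, and let $\beta$ be the $1$-periodic function with $\beta(x)=x-\frac12$ on $[0,1)$. Using $\sum\lambda_k=0$, we find
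\[
c_{j+1}-\sum_it_ic_i=\sum_k(\mathbf 1_{k>j}-s_k)\lambda_k=\sum_k\beta(s_j-s_k)\lambda_k .
\]
The simplex parametrizes configurations $(s_0,\ldots,s_d)$ on $\RR/\ZZ$ with a fixed cyclic order, modulo rotation. So the symmetrized integral is
\[
\int_{(\RR/\ZZ)^{d+1}}\prod_{j=0}^d\sum_{k=0}^d\langle\xi_j,\lambda_k\rangle\,\beta(s_j-s_k)\,\rd s .
\]
Expand the product as a sum over maps $j\mapsto k(j)$. If an index $j$ is not in the image, then $s_j$ occurs in just one factor, and that factor integrates to zero. So only permutations contribute. A cycle of length $p$ contributes the trace of the corresponding product of the matrices $J_j=\xi_j\otimes\lambda_j$, multiplied by a number $\beta_p$. We have $\beta_1=\beta(0)=-\frac12$. For $p\geq2$, the Fourier series of $\beta$ gives
\[
\beta_p=\sum_{n\neq0}(-2\pi in)^{-p}=-\frac{\mathrm B_p}{p!},
\]
where $\mathrm B_p$ is the Bernoulli number. The sum over permutations is therefore the polarization of the degree $d+1$ part of
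\[
\exp\Big(\sum_{p\geq1}\frac{\beta_p}{p}\tr\Lambda^p\Big)=\det\frac{\Lambda}{e^\Lambda-1}.
\]
Up to sign, this is $\Td_{d+1}(J_0,\ldots,J_d)$. Substituting in \eqref{eq:amp} gives the density of $\theta$ on the same plane waves.
\end{proof}

\subsection{The Euler Characteristic}

\begin{lemma}\label{lem:euler}
If $M$ is compact, then $\pi_*[\Theta_Y]=\chi(M)[\Theta_X]$ in $\hloc^1(\cT_X)$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:local} and Proposition \ref{prop:theta}, the claim is local on $X$. A polydisk embeds in a compact complex torus, so we may assume that $X$ is such a torus. Let $\Delta=[Q,Q^*]=\Delta_X+\Delta_M$, and let $K$ be the projection onto its kernel. Take
\[
P=Q^*(\Delta+K)^{-1},\qquad R(s)=(\Delta+K)^{-s/2},
\]
and make the same choices on $X$.

Suppose the inputs are pulled back from $X$. Then all these operators preserve $\cA_X\otimes V_\nu$, where $V_\nu\subset\Omega^\bu(M)$ is the $\nu$-eigenspace of $\Delta_M$. For $\operatorname{Re}s\gg0$ we may compute $\Str((Pa)^rR(s))$ as a sum over $\nu$. The terms containing $\rd_M^*$ lower the form degree along $M$, so they have zero trace. The remaining term acts as the identity on the factor $V_\nu$. Its supertrace is thus proportional to the Euler characteristic of $V_\nu$, which is zero for $\nu>0$ and is $\chi(M)$ for $\nu=0$. Hence $W$ restricts to $\chi(M)$ times the corresponding series on $X$. The same holds for $\tau$, to which only $\nu=0$ contributes.
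\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\Theta=\ham^*\Theta_Y$. By Proposition \ref{prop:QME}, we must show that $[\Theta]=0$ if and only if $e(M)\td(\Pi)=0$. If $M$ is a point, this is Proposition \ref{prop:flat}. A manifold with no compact component has a nowhere vanishing one-form, so the non-compact case is Proposition \ref{prop:cone}.

Let $M$ be compact with $m\geq1$. By Proposition \ref{prop:flat} and Lemma \ref{lem:euler},
\[
\pi_*[\Theta]=\kappa_d\,\chi(M)\,\td(\Pi).
\]
So the condition is necessary. Conversely, suppose that $\pi_*[\Theta]=0$. Choose a closed cube $C$ in a chart of $M$, with center $y$. By Proposition \ref{prop:cone}, $\Theta$ has a local primitive on $X\times(M\setminus y)$. Cutting off this primitive near $X\times y$, we see that $\Theta$ is cohomologous to a cocycle $\Theta'$ supported in $X\times C$. By Lemma \ref{lem:poincare}(a), $\Theta'$ has a primitive supported in $X\times C$. This primitive extends by zero to $Y$.
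\end{proof}

\section{The Todd Class of a Poisson Manifold}\label{sec:todd}

We now evaluate the class $\td(\Pi)$. A zero of the Pfaffian is \emph{simple} if its differential is non-zero there.

\begin{theorem}\label{thm:todd}
Let $(X,\Pi)$ be a connected holomorphic Poisson manifold of dimension $d$.
\begin{itemize}
\item[(a)] If $d$ is odd, then $\td(\Pi)=0$ if and only if $\Pi=0$.
\item[(b)] If $d$ is even and $\Pi$ is unimodular, or if $d=2$, then $\td(\Pi)=0$.
\item[(c)] If $d\geq4$ is even and the Pfaffian has a simple zero, then $\td(\Pi)\neq0$.
\end{itemize}
\end{theorem}

We prove vanishing by a duality argument, and non-vanishing by a residue calculation near a single point.

\subsection{Duality and Vanishing}\label{sec:vanish}

The next lemma is a version of Furry's theorem: it compares a loop with the same loop traversed backwards.

\begin{lemma}\label{lem:dual}
For any module $\cV$ admitting a propagator,
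\[
[\Theta(\cG,\cV[1])]=[\Theta(\cG,\cV^!)]=-[\Theta(\cG,\cV)].
\]
\end{lemma}

\begin{proof}
A shift changes the sign of the supertrace, which gives the claim for $\cV[1]$. The graded transpose satisfies $(TT')^t=(-1)^{|T||T'|}T'^tT^t$ and $\Str_{R^t}(T^t)=\Str_R(T)$. On $\cV^!$ the differential is $-Q^t$ and the action is $-a^t$. The operator $P^t$ is a propagator, with remainder $K^t$. With these choices $u$ is replaced by $(aP)^t$, and $b$ by $-b^t$. So $\tau$ is replaced by $-\tau$, and $W$ by $W'=\Str_R\log(1+aP)$. Since
\[
(aP)^r+(Pa)^r=[a,P(aP)^{r-1}],
\]
the series $W+W'$ is local. The sum of the two anomalies is $-\delta(W+W')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:todd}(b)]
Write $[\cO]$ and $[\Omega^d]$ for the anomaly classes of the Dolbeault complexes of $\cO_X$ and $\Omega^d_X$, on which $\cL_X$ acts by Lie derivatives. Thus $[\cO]=\kappa_d\,\td(\Pi)$. We have $\cA_X^!=\Omega^{d,\bu}(X)[d]$. For even $d$, Lemma \ref{lem:dual} therefore gives $[\Omega^d]=-[\cO]$. So it suffices to prove that $[\Omega^d]=[\cO]$. If $\Pi$ is unimodular this is immediate, because an invariant volume form identifies the two modules.

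Now let $d=2$, with $\Pi$ arbitrary. Contraction with $\Pi$ is an equivariant map $\varphi\colon\Omega^2_X\to\cO_X$, with $\varphi(\partial f\wedge\partial g)=\{f,g\}$. Let $\cV$ be the Dolbeault complex of its cone $\Omega^2_X[1]\oplus\cO_X$. If $P$ is the direct sum of propagators for the two summands, then $P-P\varphi P$ is a propagator for $\dbar+\varphi$. Choose a block diagonal regulator. Since $\varphi$ is strictly triangular, it contributes to neither $W$ nor $\tau$. Hence
\[
[\Theta(\cL_X,\cV)]=[\cO]-[\Omega^2].
\]

For a holomorphic function $f$, define an operator $\iota_f$ of degree $-1$ on the cone by $\iota_f(g)=\partial f\wedge\partial g$ for $g\in\cO_X$, and by zero on $\Omega^2_X$. Let $L_f$ be the Lie derivative along $\xi_f$. We claim that
\[
[\varphi,\iota_f]=L_f,\qquad[L_f,\iota_g]=\iota_{\{f,g\}},\qquad[\iota_f,\iota_g]=0 .
\]
Only the first identity on $\Omega^2_X$ needs checking. If $\Pi=\gamma\,\partial_x\wedge\partial_y$ and $\omega=g\,\rd x\wedge\rd y$, then
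\[
L_f\omega=\big(f_x(\gamma g)_y-f_y(\gamma g)_x\big)\,\rd x\wedge\rd y=\partial f\wedge\partial\varphi(\omega),
\]
as required. These are identities of holomorphic differential operators, so they extend to Dolbeault forms. They say that the action on $\cV$ extends to $(\cL_X)_{\mathrm{dR}}=\cL_X\ltimes\cL_X[1]$, the cone of the identity of $\cL_X$. This local dg Lie algebra is contracted by a bundle map. So its local cochains are acyclic for $\delta_1$, and hence for $\delta$. The class $[\Theta(\cL_X,\cV)]$ is pulled back from $(\cL_X)_{\mathrm{dR}}$, so it is zero.
\end{proof}

\subsection{A Residue Test for Non-Vanishing}\label{sec:nonvanish}

To show that $\td(\Pi)\neq0$ we must exclude every local primitive. This includes primitives which are not translation invariant, and those which depend on a Hamiltonian rather than only on its vector field. The following test does so.

\begin{lemma}\label{lem:test}
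Let $x_1,\ldots,x_d$ be coordinates centered at a point of $X$. Suppose there are holomorphic functions $h_0,\ldots,h_d$ near this point such that
\begin{enumerate}
\item $\{h_i,h_j\}=0$ for all $i,j$;
\item each $\xi_{h_i}$ is a linear vector field, with diagonal matrix $\Lambda_i$;
\item $h_j\{x_l,x_j\}$ lies in the ideal $(x_l,x_j)$ for all $1\leq l,j\leq d$;
\item $\Td_{d+1}(\Lambda_0,\ldots,\Lambda_d)\neq0$.
\end{enumerate}
Then $\td(\Pi)$ is non-zero on every neighborhood of the point.
\end{lemma}

\begin{proof}
Suppose that $\ham^*\theta=\delta c$ near the point. We first reduce to a holomorphic primitive. The cochain $c$ has degree zero, and $\ham^*\theta$ is holomorphic of arity $d+1$. If the lowest term of $c$ has arity $r<d$, then it is $\delta_1$-closed. By Lemma \ref{lem:poincare}(b) we can remove it, on a smaller neighborhood, by subtracting a coboundary from $c$. After finitely many steps $c$ starts in arity $d$, and one more step makes its term $c^{(d)}$ holomorphic. Then $\ham^*\theta-\delta_2c^{(d)}=\delta_1c^{(d+1)}$ is holomorphic and $\delta_1$-exact, so it is zero.

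Holomorphic cochains can be evaluated on functions with poles along the coordinate hyperplanes, by integrating over a small torus $|x_1|=\cdots=|x_d|=\varepsilon$. Total derivatives integrate to zero. Let $\gamma$ be the $d$-linear form obtained in this way from $c^{(d)}$. After rescaling $\gamma$, we have
\begin{equation}\label{eq:test}
\oint\Td_{d+1}(J\xi_{f_0},\partial J\xi_{f_1},\ldots,\partial J\xi_{f_d})
=\sum_{i<j}(-1)^{i+j}\gamma(\{f_i,f_j\},f_0,\ldots,\widehat{f_i},\ldots,\widehat{f_j},\ldots,f_d).
\end{equation}
For $t\in\ZZ^d$ we take
\[
f_0=x_1^{-t_1}\cdots x_d^{-t_d}\,h_0,\qquad f_j=x_j^{t_j}h_j\quad(1\leq j\leq d).
\]
Write $f_i=x^{\nu_i}h_i$. Since $\sum\nu_i=0$, the powers $x^{\nu_i}$ cancel in each integrand, and both sides of \eqref{eq:test} are polynomials in $t$. We compare their coefficients of $t_1\cdots t_d$.

Consider the left side. The matrix $J\xi_{h_j}=\Lambda_j$ is constant, and
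\[
\xi_{h_j\log x_j}=(\log x_j)\,\xi_{h_j}+(h_j/x_j)\,\xi_{x_j}.
\]
So for $j\geq1$ we have
\[
\partial J\xi_{f_j}=t_j\Big(\Lambda_j\frac{\rd x_j}{x_j}+\partial G_j\Big)+O(t_j^2),
\]
where $G_j$ is a single-valued meromorphic matrix. Also $J\xi_{f_0}=\Lambda_0+O(t)$. The terms containing some $\partial G_j$ are exact on the torus. Hence the coefficient of $t_1\cdots t_d$ is $(2\pi i)^d\,\Td_{d+1}(\Lambda_0,\ldots,\Lambda_d)$, which is non-zero by (4).

Now consider the right side. Put $\Lambda(\nu)=\sum_l\Lambda_{ll}\nu_l$. By (1) and (2), for $i<j$,
\[
\{f_i,f_j\}=x^{\nu_i+\nu_j}\Big(\Lambda_i(\nu_j)h_j-\Lambda_j(\nu_i)h_i+\sum_{l\neq j}(\nu_i)_l\,t_j\,h_i\,\frac{h_j\{x_l,x_j\}}{x_lx_j}\Big).
\]
For a function $g$ independent of $t$, let $\gamma_g(t)$ be the polynomial obtained by evaluating $\gamma$ on $x^{\nu_i+\nu_j}g$ and the remaining $f$'s. Suppose that $g$ has no pole along $x_k=0$. When $t_k=0$, no argument has a pole along $x_k=0$, so the integral over $x_k$ vanishes. Thus $t_k$ divides $\gamma_g$.

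The first two terms of the bracket therefore contribute $t_1\cdots t_d$ times polynomials without constant term. By (3), each remaining term is a sum of two terms, one with a pole only along $x_l=0$ and one with a pole only along $x_j=0$. Their coefficient $(\nu_i)_l\,t_j$ is $0$ or $\pm t_lt_j$. So their contributions are divisible by $t_j\cdot t_1\cdots t_d$ and $t_l\cdot t_1\cdots t_d$ respectively. The coefficient of $t_1\cdots t_d$ on the right side is thus zero, which is a contradiction.
\end{proof}

We will also use the holomorphic Weinstein splitting theorem \cite[Chapter 1]{LPV}. It says that near any point, a Poisson manifold is the product of a symplectic vector space and a Poisson manifold whose bivector vanishes at that point.

\begin{proof}[Proof of Theorem \ref{thm:todd}(a) and (c)]
If $\Pi=0$ then $\ham=0$, so $\td(\Pi)=0$. Suppose that $d$ is odd and $\Pi\neq0$. Near a point of maximal rank there are coordinates $p_1,q_1,\ldots,p_n,q_n,z_1,\ldots,z_k$ in which $\Pi=\sum_l\partial_{p_l}\wedge\partial_{q_l}$. Here $n\geq1$ and $k$ is odd. Put $I_l=p_lq_l$. We apply Lemma \ref{lem:test}, assigning the function $I_l$ to the coordinates $p_l$ and $q_l$, assigning $I_1$ to each $z$-coordinate, and taking $h_0=I_1$. Conditions (1)--(3) are clear.

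The Hamiltonian vector field of $\sum\lambda_lI_l$ has eigenvalues $\pm\lambda_l$ and $0$. So its Todd series is $\prod_lG(\lambda_l)$, where
\[
G(\lambda)=\Big(\frac{\lambda/2}{\sinh(\lambda/2)}\Big)^2=\sum_{j\geq0}\frac{(1-2j)\,\mathrm B_{2j}}{(2j)!}\,\lambda^{2j}.
\]
The number in (4) is a positive multiple of the coefficient of $\lambda_1^{k+3}\lambda_2^2\cdots\lambda_n^2$. Every even power occurs in $G$, and $k+3$ is even. This proves (a).

For (c), apply the splitting theorem at a simple zero of the Pfaffian. If the transverse factor has dimension $2r$, its Pfaffian vanishes to order at least $r$, so $r=1$. Take the coefficient of the transverse bivector as one coordinate $w$. The bivector becomes $w\,g(y,w)\,\partial_y\wedge\partial_w$, with $g$ a unit. Setting $z=\int_0^y\rd y/g$ gives
\[
\Pi=\sum_{l=1}^n\partial_{p_l}\wedge\partial_{q_l}+w\,\partial_z\wedge\partial_w,
\]
where $n\geq1$ because $d\geq4$. Note that $\xi_z=w\partial_w$. Assign $I_l$ to $p_l$ and $q_l$, assign $I_1$ to the coordinate $z$, assign the function $z$ to the coordinate $w$, and take $h_0=I_1$. Conditions (1)--(3) hold again, since $\{z,w\}=w$.

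The Hamiltonian vector field of $\sum\lambda_lI_l+\zeta z$ has Todd series $\frac{\zeta}{1-e^{-\zeta}}\prod_lG(\lambda_l)$. The number in (4) is a positive multiple of the coefficient of $\zeta\lambda_1^4\lambda_2^2\cdots\lambda_n^2$, which is
\[
\frac12\cdot\frac1{240}\cdot\Big(-\frac1{12}\Big)^{n-1}\neq0 .\qedhere
\]
\end{proof}

\subsection{Consequences}

A symplectic manifold is unimodular. Recall that $\Pi$ is \emph{log symplectic} if its Pfaffian is not identically zero and has a reduced, possibly empty, zero divisor. Theorems \ref{thm:main} and \ref{thm:todd} give the following.

\begin{corollary}
Let $X$ and $M$ be connected.
\begin{enumerate}
\item If $X$ is holomorphic symplectic, or is a Poisson surface, then Poisson BF theory on $X\times M$ admits a quantization.
\item Suppose that $d$ is odd and $\Pi\neq0$, or that $d\geq4$ and $\Pi$ is log symplectic but not symplectic. Then the theory admits a quantization if and only if $M$ is non-compact or $\chi(M)=0$.
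\end{enumerate}
\end{corollary}

Finally we return to flat space.

\begin{corollary}\label{cor:flat}
Let $\Pi$ be a constant Poisson structure on $\CC^d$. If $m\geq1$, or $d$ is even, or $\Pi=0$, then Poisson BF theory on $\CC^d\times\RR^m$ admits a translation invariant quantization. Otherwise it admits no quantization.
\end{corollary}

\begin{proof}
The last statement follows from Theorems \ref{thm:main} and \ref{thm:todd}(a). For the first, note that the primitives constructed in Proposition \ref{prop:theta} are translation invariant when the propagators and regulators are. By the proof of Proposition \ref{prop:QME}, it is therefore enough to find an invariant primitive of the anomaly for one invariant choice of $P$ and $R$.

If $m\geq1$, run the proof of Proposition \ref{prop:cone} with $P$ equal to the operator of Lemma \ref{lem:model}, with its kernel cut off. If $m=0$ and $d$ is even, then $\Td_{d+1}$ is divisible by the trace, because $\det\big(\Lambda/(1-e^{-\Lambda})\big)$ is $e^{\tr\Lambda/2}$ times an even series. The Hamiltonian vector fields of a constant bivector are divergence free, so $\ham^*\theta=0$, and Proposition \ref{prop:flat} applies. If $\Pi=0$, the theory is free.
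\end{proof}

\begin{remark}
The case $m\geq1$ of Corollary \ref{cor:flat} is due to \cite{GRW}, and the symplectic case with $m$ even or $m\leq5$ is the theorem of \cite{EW}. In each case where we have constructed a quantization, the construction of \cite{CG} gives a factorization algebra of quantum observables on $X\times M$. In particular, the four- and five-dimensional theories which \cite{EW} conjecturally identify with twisted supergravity have quantizations on every holomorphic symplectic surface and on its products with $\RR$ and $S^1$.
\end{remark}

\end{document}
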